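\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\med}{\operatorname*{med}}
\newcommand{\uh}{\underline{h}}

\begin{document}

\title[Tug-of-war with irregular obstacles]
{The double-obstacle problem and tug-of-war games with irregular obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Codenotti, Lewicka and Manfredi proved that the values of tug-of-war games
with noise and optimal stopping converge to the solution of the
double-obstacle problem for the $p$-Laplacian, when $p\geq 2$ and the domain
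and the data are Lipschitz. We treat bounded Borel data on an arbitrary
bounded open set, for their scheme when $p>2$, and for the scheme with an added
median term when $1<p\leq 2$. The approximations converge quasi-uniformly as
soon as the semicontinuous envelopes of the obstacles are ordered outside a set
of zero $p$-capacity, and no compact set of positive capacity can be excepted.
They converge uniformly to a continuous limit exactly when a continuous
solution exists. The error is then bounded by the modulus of continuity of this
solution, with a constant independent of the domain and of the obstacles. For
continuous data on Lipschitz domains we also prove a matching lower bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns discrete approximations to the double-obstacle problem for
the operator:
$$\Delta_pu=\dv\big(|\nabla u|^{p-2}\nabla u\big),\qquad p\in(1,\infty),$$
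in the absence of any regularity of the data. Throughout,
$\Omega\subset\R^N$, $N\geq2$, is a bounded open set and
$F,\Psi_1,\Psi_2:\R^N\to\R$ are bounded Borel functions with
$\Psi_1\leq\Psi_2$ in $\Omega$. Only the values of $F$ near $\bar\Omega$ are
relevant, so we assume that $F$ has compact support. Formally, the problem is:
\begin{equation}\label{obst}
\min\big\{\Psi_2-u,\ \max\{\Delta_pu,\ \Psi_1-u\}\big\}=0\quad\mbox{in }\Omega,
\qquad u=F\quad\mbox{in }\R^N\setminus\Omega.
\end{equation}
It is convenient to regard $F$ as a part of the obstacles. Let $\psi_i$ be equal
to $\Psi_i$ in $\Omega$ and to $F$ outside $\Omega$, and consider the upper and
lower semicontinuous envelopes:
$$\Phi_1(x)=\lim_{r\to0}\sup_{B_r(x)}\psi_1,\qquad
\Phi_2(x)=\lim_{r\to0}\inf_{B_r(x)}\psi_2.$$
Although $\psi_1\leq\psi_2$, these envelopes need not be ordered.

\begin{definition}\label{sol}
A bounded, uniformly continuous function $u:\R^N\to\R$ is called:
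\begin{itemize}
\item[(i)] a supersolution of \eqref{obst}, if $u\geq\Phi_1$ and $u$ is
$p$-superharmonic in the open set $\{u<\Phi_2\}$;
\item[(ii)] a subsolution of \eqref{obst}, if $u\leq\Phi_2$ and $u$ is
$p$-subharmonic in the open set $\{u>\Phi_1\}$;
\item[(iii)] a continuous solution of \eqref{obst}, if both (i) and (ii) hold.
\end{itemize}
\end{definition}

For continuous data, (iii) agrees with the notion of viscosity solution used in
\cite{CLM}, by the equivalence theorem of \cite{JLM}.

\medskip

Fix $\alpha,\gamma\geq0$ and $\beta>0$ with $\alpha+\beta+\gamma=1$. For a
bounded Borel function $v$, we set:
$$M_\epsilon v(x)=\frac\alpha2\sup_{B_\epsilon(x)}v+\frac\alpha2\inf_{B_\epsilon(x)}v
+\beta\fint_{B_\epsilon(x)}v+\gamma\med_{B_\epsilon(x)}v.$$
Balls are open, and the median is the midpoint of the interval of those $k$ for
which each of the sets $\{v\leq k\}$, $\{v\geq k\}$ fills at least half of the
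ball. The weights are tied to $p$ by:
\begin{equation}\label{pp}
(p-1)\kappa=\alpha+\frac{\beta}{N+2},\qquad\mbox{where}\quad
\kappa=\frac\beta{N+2}+\frac\gamma{N+1}.
\end{equation}
We denote by $u_\epsilon$ the unique bounded Borel solution (see Lemma
\ref{exist}) of:
\begin{equation}\label{minmax}
u_\epsilon=\max\big\{\psi_1,\ \min\{\psi_2,\ M_\epsilon u_\epsilon\}\big\}
\qquad\mbox{in }\R^N.
\end{equation}
When $\gamma=0$, relation \eqref{pp} gives $\alpha=\frac{p-2}{p+N}$ and
$\beta=\frac{N+2}{p+N}$. Then \eqref{minmax} is the scheme of Codenotti, Lewicka
and Manfredi \cite{CLM}, and $u_\epsilon$ is the value of their tug-of-war game,
in which either player may stop. The median serves only to widen the range of
exponents: every $p\in(1,\infty)$ is obtained from some weights with $\alpha>0$.

The game in \cite{CLM} is defined for Borel data, but the convergence theorem
there requires $\Omega,F,\Psi_1,\Psi_2$ to be Lipschitz. Our main result removes
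these requirements. We write q.e.\ for ``outside a set of zero $p$-capacity'',
and we call a convergence quasi-uniform if it is uniform outside open sets of
arbitrarily small $p$-capacity. Sobolev functions are always taken
quasicontinuous, and:
$$\mathcal K(\Phi_1,\Phi_2)=\big\{v\in W^{1,p}(\R^N);~\Phi_1\leq v\leq\Phi_2
\mbox{ q.e.}\big\}.$$

\begin{theorem}\label{main}
Let $\alpha>0$.
\begin{itemize}
\item[(i)] If $\Phi_1\leq\Phi_2$ q.e., then $\{u_\epsilon\}$ converge
quasi-uniformly, as $\epsilon\to0$, to a quasicontinuous function $u$. This
limit coincides q.e.\ with the infimum of all supersolutions, and with the
supremum of all subsolutions of \eqref{obst}. If
$\mathcal K(\Phi_1,\Phi_2)\neq\emptyset$, then $u$ is the minimizer of
$\int|\nabla v|^p$ in this set.
\item[(ii)] For every compact $\Sigma\subset\Omega$ of positive $p$-capacity,
there are data with $\Phi_1\leq\Phi_2$ outside $\Sigma$, for which
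$\{u_\epsilon\}$ diverge on a set of positive $p$-capacity.
\end{itemize}
\end{theorem}

No finite energy assumption is needed for the convergence in (i). To describe
when the convergence is uniform, recall that a set $A$ is \emph{thin} at $x$ if:
$$\int_0^1\Big(r^{p-N}\mathrm{cap}_p\big(A\cap B_r(x),B_{2r}(x)\big)\Big)^{\frac1{p-1}}
\frac{\mathrm dr}r<\infty.$$
We call $x$ \emph{regular} for the pair $(\Phi_1,\Phi_2)$ if, for every
$\delta>0$, neither of the sets $\{\Phi_1\geq\Phi_1(x)-\delta\}$ and
$\{\Phi_2\leq\Phi_2(x)+\delta\}$ is thin at $x$. We write $\|\cdot\|_\infty$ for
the pointwise supremum norm on $\R^N$, and
$\omega_f(\epsilon)=\sup_{|x-y|\leq\epsilon}|f(x)-f(y)|$.

\begin{theorem}\label{unif}
Let $\alpha>0$.
\begin{itemize}
\item[(i)] The functions $\{u_\epsilon\}$ converge uniformly to a continuous
limit if and only if \eqref{obst} has a continuous solution $u$. In that case:
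\begin{equation}\label{rate}
\|u_\epsilon-u\|_\infty\leq C\,\omega_u(\epsilon)\qquad\forall\epsilon>0,
\end{equation}
where $C$ depends only on $N,\alpha,\beta,\gamma$.
\item[(ii)] A continuous solution exists if $\Phi_1\leq\Phi_2$ everywhere and all
points are regular. In particular, for $p>N$ it exists if and only if
$\Phi_1\leq\Phi_2$.
\end{itemize}
\end{theorem}

These theorems include obstacles carried by hypersurfaces or by fractal sets.
The assumption $\alpha>0$ cannot be dropped: for $\alpha=0$, changing the
obstacles on a set of measure zero changes $u_\epsilon$ only on that set.

Our last result shows that, for regular data, \eqref{rate} is optimal for each
individual solution, up to the modulus of continuity of the data. We use the
exterior corkscrew condition, valid for Lipschitz domains: for some
$c_0\in(0,\frac14]$ and $r_0>0$,
\begin{equation}\label{cork}
\forall y\notin\Omega\quad\forall r\leq r_0\qquad
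B_r(y)\setminus\Omega\ \mbox{ contains a ball of radius }c_0r.
\end{equation}

\begin{theorem}\label{two}
Let $\alpha\geq0$ and assume \eqref{cork}. Let $F,\Psi_1,\Psi_2$ be uniformly
continuous, with $\Psi_1\leq F\leq\Psi_2$ outside $\Omega$, and put
$\sigma=\omega_F+\omega_{\Psi_1}+\omega_{\Psi_2}$. Then \eqref{obst} has a
continuous solution $u$, and for all $\epsilon\leq r_0$:
$$\frac1C\big(\omega_u(\epsilon)+\sigma(\epsilon)\big)\leq
\|u_\epsilon-u\|_\infty+\sigma(\epsilon)\leq
C\big(\omega_u(\epsilon)+\sigma(\epsilon)\big),$$
where $C$ depends only on $N,\alpha,\beta,\gamma,c_0$.
\end{theorem}

Thus, in the setting of \cite{CLM} and for any $\tau\in(0,1]$, the error is
$O(\epsilon^\tau)$ if and only if $u\in\mathcal C^{0,\tau}(\bar\Omega)$.

\medskip

Section \ref{sec2} collects the properties of $M_\epsilon$. The main tool is
Theorem \ref{comp}, which compares discrete subsolutions with $p$-superharmonic
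functions on an arbitrary set. It is proved in section \ref{sec4}, using a
barrier built in section \ref{sec3}. The error estimates follow in section
\ref{sec5}. In section \ref{sec6} we prove Theorem \ref{main}, by trapping
$u_\epsilon$ between continuous sub- and supersolutions and by showing a
stability estimate that does not involve their energies.

Tug-of-war with noise was introduced by Peres and Sheffield \cite{PS}. The
operator $M_\epsilon$ with $\gamma=0$ was studied in \cite{MPR,LPS}, and mean
value formulas with medians appear in \cite{HR,KMP}. For the Dirichlet problem
with continuous data, convergence is known for all $p\in(1,\infty)$; see
\cite{dTMP,Le}. Games with one obstacle were considered in \cite{MRS} for
$p=\infty$, in \cite{LM} for $2\leq p<\infty$, and in \cite{EB} in the parabolic
case. The variational theory of irregular double obstacles, including
Wiener-type criteria, is developed in \cite{DMV,KZ}, and Lemma \ref{cont} below
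is a version of these results. We know of no earlier convergence theorem for
these games with thin or Borel obstacles.

Concerning rates, the error is $O(\epsilon)$ if the data come from a
$p$-harmonic function without critical points near $\bar\Omega$ \cite{PS,MPR}.
Luiro and Parviainen \cite{LP} allowed critical points, and obtained a power
smaller than $\frac12$ for a Markov chain built from the solution. For
$p=\infty$, rates are due to Armstrong and Smart \cite{AS}, and with an obstacle
to Li and Salgado \cite{LS}. From \cite{AS} we borrow the idea of comparing with
the infimum of a solution over small balls. For $p=\infty$ this infimum is an
exact discrete supersolution. For finite $p$ we use instead that the modulus of
the gradient is a strict subsolution of the linearized equation, a refined Kato
inequality of the kind found by Stein and Weiss \cite{SW}. One step is by
compactness, so our constants are not explicit. We do not treat $p=\infty$.

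\section{The discrete operator}\label{sec2}

Unless stated otherwise, the constants $C,c>0$ depend only on
$N,\alpha,\beta,\gamma$; we call them universal. We write
$a(\xi)=|\xi|^{p-2}\xi$. We use freely the comparison principle, Harnack's
inequality, Hopf's lemma and the interior $\mathcal C^{1,\tau}$ estimates for
$p$-harmonic functions \cite{HKM,DiB}, as well as their smoothness away from
critical points.

The supremum, the infimum and the two extreme medians of $v$ over
$B_\epsilon(x)$ are semicontinuous in $x$, so $M_\epsilon v$ is Borel. The
operator $M_\epsilon$ commutes with translations, satisfies
$M_\epsilon(tv+k)=tM_\epsilon v+k$ for $t,k\in\R$, and:
\begin{equation}\label{mono}
M_\epsilon v(x)-M_\epsilon w(x)\leq(1-\beta)\sup_{B_\epsilon(x)}(v-w)
+\beta\fint_{B_\epsilon(x)}(v-w).
\end{equation}

\begin{lemma}\label{exist}
\begin{itemize}
\item[(i)] Equation \eqref{minmax} has exactly one bounded Borel solution.
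\item[(ii)] Let $O$ be bounded and open, and let $v,\phi$ be continuous on the
closure of $O+B_\epsilon$. If $v\leq M_\epsilon v$ and $\phi\geq M_\epsilon\phi$
in $O$, then the maximum of $v-\phi$ over that closure is attained at a point
outside $O$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $T$ be the operator on the right hand side of \eqref{minmax}. Given
$v,w$, put $\delta=\|v-w\|_\infty$ and $z_n=\delta-|T^nv-T^nw|\in[0,\delta]$.
For $n\geq1$ we have $z_n=\delta$ outside $\Omega$, and by \eqref{mono},
$z_{n+1}\geq\beta\fint_{B_\epsilon(\cdot)}z_n$ everywhere. Hence, if
$n\epsilon>2\,\mathrm{diam}\,\Omega$, then $z_{n+1}$ is bounded below by a fixed
positive multiple of $\delta$. Thus $T^{n+1}$ is a strict contraction.

(ii) By \eqref{mono}, a maximum attained at $x\in O$ is attained on all of
$B_\epsilon(x)$. So a maximum point of the largest norm does not belong to $O$.
\end{proof}

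In the next expansion it will be essential that the $\epsilon^3$ term is
quadratic in $D^2\phi$.

\begin{lemma}\label{taylor}
If $\phi\in\mathcal C^4(\bar B_\epsilon(x))$ and $\nabla\phi(x)\neq0$, then:
$$\Big|M_\epsilon\phi(x)-\phi(x)-\frac{\kappa\epsilon^2}2
\frac{\Delta_p\phi(x)}{|\nabla\phi(x)|^{p-2}}\Big|\leq
\frac{C\epsilon^3}{|\nabla\phi(x)|}\sup_{B_\epsilon(x)}|D^2\phi|^2
+C\epsilon^4\sup_{B_\epsilon(x)}|D^4\phi|.$$
\end{lemma}

\begin{proof}
After a rotation, $\nabla\phi(x)$ is a positive multiple of $e_N$. Write:
$$\phi(x+\epsilon y)=\phi(x)+\epsilon|\nabla\phi(x)|\big(y_N+q(y)\big),\qquad
t=\sup_{B_1}|\nabla q|\leq\frac{\epsilon\sup|D^2\phi|}{|\nabla\phi(x)|}.$$
Since $y_N\leq1-\frac12|y-e_N|^2$ in $B_1$, we have
$\sup_{B_1}(y_N+q)=1+q(e_N)+O(t^2)$. Likewise,
$\inf_{B_1}(y_N+q)=-1+q(-e_N)+O(t^2)$.

Let $B'=B_1\cap\{y_N=0\}$. We claim that
$\med_{B_1}(y_N+q)=\fint_{B'}q+O(t^2)$. As $|q|\leq t$, we may assume that
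$t<\frac1{10}$, and we only need to consider levels $|k|\leq t$. For $y'\in B'$
outside a set of measure $O(t^2)$, the increasing function
$y_N\mapsto y_N+q(y',y_N)$ crosses the level $k$ inside $B_1$, at
$y_N=k-q(y',0)+O(t^2)$. Therefore:
$$\big|\{y_N+q\leq k\}\cap B_1\big|=\frac{|B_1|}2+\int_{B'}(k-q)+O(t^2),$$
which gives the claim.

Consequently $M_\epsilon\phi(x)=\int\phi(x+\epsilon y)\,\mathrm d\mu(y)
+O(\epsilon|\nabla\phi(x)|t^2)$, where $\mu$ is the mixture, with weights
$\alpha,\beta,\gamma$, of the uniform distributions on $\{\pm e_N\}$, $B_1$ and
$B'$. This measure is even, and by \eqref{pp} its covariance is
$\kappa(I+(p-2)e_N\otimes e_N)$. Taylor's formula ends the proof.
\end{proof}

\begin{lemma}\label{limit}
Let $D$ be a domain and $\epsilon_j\to0$. Assume that on each compact subset of
$D$, for large $j$, the functions $v_j$ are uniformly bounded above and
$v_j\leq M_{\epsilon_j}v_j$. Let $\bar v(x)=\limsup_{j\to\infty,\,y\to x}v_j(y)$.
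\begin{itemize}
\item[(i)] If $\phi$ is smooth, $\bar v-\phi$ has a finite local maximum at
$x\in D$ and $\nabla\phi(x)\neq0$, then $\Delta_p\phi(x)\geq0$.
\item[(ii)] Let $H$ be either constant, or $p$-harmonic without critical points
in $D$. If $\bar v\leq H$ in $D$ with equality at some point, then $\bar v=H$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is the stability argument of Barles and Souganidis \cite{BS},
based on \eqref{mono} and Lemma \ref{taylor}. For (ii) we follow Hopf. If
$\bar v\not\equiv H$, there is a closed ball $\bar B_r(y)\subset D$ on which
$\bar v=H$ only at one point $x\in\partial B_r(y)$. Let
$b=e^{-k|\cdot-y|^2}-e^{-kr^2}$ and let $B$ be a small ball centered at $x$. For
$k$ large and then $\delta>0$ small, the function $\phi=H-\delta b$ satisfies
$\nabla\phi\neq0$ and $\Delta_p\phi<0$ in $B$, and $\bar v<\phi$ on
$\partial B$. Since $\bar v(x)=\phi(x)$, this contradicts (i).
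\end{proof}

\section{A barrier in the region of almost constant gradient}\label{sec3}

In this section $Z\subset\R^N$ is a closed set with bounded complement,
$d=\dist(\cdot,Z)$, $e$ is a unit vector, and $H$ is a $p$-harmonic function
with:
$$|\nabla H-e|\leq\tfrac12\qquad\mbox{in }\R^N\setminus Z.$$
The point of the following result is that its constants do not depend on $Z$.

\begin{theorem}\label{barrier}
There are universal $\theta,s_0\in(0,\frac12)$ such that, with
$\Theta(\xi)=\langle e,\xi\rangle-|\xi|+\theta|\xi-e|^2$, the following holds.
For $0<s\leq s_0$ and $\epsilon=s^2$ there is a continuous function $\phi$
satisfying:
$$M_\epsilon\phi\leq\phi\ \mbox{ in }\{d>4\},\qquad
|\phi-H-s\Theta(\nabla H)|\leq Cs^2\ \mbox{ in }\{d\geq3\}.$$
\end{theorem}

We first set up the linearized equation. Take smooth
$\chi,\lambda:\R^N\to[0,1]$, with universal bounds on each derivative, such that:
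$$\chi=0\mbox{ on }\{d\leq1\},\quad\chi=1\mbox{ on }\{d\geq2\},\qquad
\lambda=1\mbox{ on }\{d\leq3\},\quad\lambda=0\mbox{ on }\{d\geq4\}.$$
Define on the whole of $\R^N$:
$$g=e+\chi(\nabla H-e),\qquad A=Da(g),\qquad Lw=\dv(A\nabla w).$$
The matrix $A$ is symmetric and uniformly elliptic. By the Schauder estimates,
each derivative of $g$ and $A$ is universally bounded. Differentiating
$\Delta_pH=0$ gives $Lg=0$ in $\{d>2\}$.

For bounded $f$ and $r\geq1$, let $Gf$ and $P_rf$ be the unique bounded weak
solutions in $\R^N$ of:
$$(\lambda-L)Gf=f,\qquad(1-r^2L)P_rf=f.$$
Since $\lambda\geq0$ and $\lambda=1$ outside a bounded set, both equations are
solvable and obey the comparison principle among bounded functions. In
particular $G\lambda=1$ and $P_r1=1$. If $w,f$ are bounded and $Lw\geq f$
weakly, then $(\lambda-L)w\leq\lambda\|w\|_\infty-f$. Hence:
\begin{equation}\label{pot}
Lw\geq f\quad\Longrightarrow\quad Gf\leq2\|w\|_\infty.
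\end{equation}
By Aronson's theorem \cite{Ar}, the heat kernel of $L$ is bounded below by
$ct^{-N/2}e^{-C|x-y|^2/t}$. As $P_r=\int_0^\infty e^{-t}e^{tr^2L}\,\mathrm dt$,
we get for $f\geq0$ and $R\geq1$:
\begin{equation}\label{aron}
\fint_{B_{Rr}(x)}f\leq C_R\,P_rf(x).
\end{equation}

We measure errors by the size of their potentials. Put:
$$|f|_r=\|f\|_\infty+r^{-2}\big\|G|f|\big\|_\infty,\qquad
f^\sharp(x)=\sup_{B_1(x)}|f|,\qquad[f]=|f^\sharp|_1.$$
For $f\geq0$, the identity $LP_rf=r^{-2}(P_rf-f)$ and \eqref{pot} give
$|P_rf|_r\leq3|f|_r$. Using \eqref{aron} and
$\sup_{B_R(x)}|f|\leq C\int_{B_{R+1}(x)}f^\sharp$, we obtain:
\begin{equation}\label{aver}
\Big|\fint_{B_{Rr}(\cdot)}|f|\,\Big|_r\leq C_R|f|_r,\qquad
\Big[\sup_{B_R(\cdot)}|f|\Big]\leq C_R[f].
\end{equation}
Since $(\mathbf 1_Z)^\sharp\leq\lambda$, it follows in particular that:
\begin{equation}\label{layer}
\big[\mathbf 1_{\{d\leq4\}}\big]\leq C.
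\end{equation}
Finally, for smooth $w$ that is bounded together with each derivative, we set:
$$\|w\|_*=\|w\|_\infty+\sum_{j=0}^5[D^jLw].$$
By \eqref{layer}, the components of $g$ satisfy $\|g_i\|_*\leq C$.

\begin{lemma}\label{key}
If $\|w\|_*\leq1$, then:
$$\|w\|_{\mathcal C^6(\R^N)}+\sum_{j=1}^6\big[|D^jw|^2\big]+[D^3w]+[D^4w]\leq C.$$
\end{lemma}

\begin{proof}
{\bf 1.} The $\mathcal C^6$ bound is the interior Schauder estimate. From
$L(w^2)=2wLw+2\langle A\nabla w,\nabla w\rangle$ and \eqref{pot} we get:
\begin{equation}\label{sq}
G|\nabla w|^2\leq C,\qquad\mbox{and hence}\qquad G|L(w^2)|\leq C.
\end{equation}
Interior estimates and Poincar\'e's inequality give, for $1\leq j\leq6$:
$$\sup_{B_1(x)}|D^jw|^2\leq C\int_{B_2(x)}|\nabla w|^2
+C\sum_{i=0}^5\sup_{B_2(x)}|D^iLw|.$$
Thus $[|D^jw|^2]\leq C$ by \eqref{aver}. The same argument gives
$[|D^jg|^2]\leq C$.

\smallskip

{\bf 2.} For $r\geq1$ define:
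$$\mathcal E_r(x)=\fint_{B_{4r}(x)}\Big(|P_rw-w|+|w-w(x)|^2+|g-g(x)|^2\Big).$$
We claim that $|\mathcal E_r|_r\leq C$. The function $z=P_rw-w$ solves
$Lz=r^{-2}z-Lw$, so $L|z|\geq r^{-2}|z|-|Lw|$ by Kato's inequality. Then
\eqref{pot} yields $|P_rw-w|_r\leq C$, and \eqref{aver} takes care of the first
term. By \eqref{sq}, the same reasoning applies to $w^2$. By \eqref{aron}:
$$\fint_{B_{4r}(x)}|w-w(x)|^2\leq CP_r\big(|w-w(x)|^2\big)(x)
=C\Big(P_r(w^2)-w^2-2w\,(P_rw-w)\Big)(x),$$
which bounds the second term. The third one is of the same form.

\smallskip

{\bf 3.} Fix $x$ and let $L_0=\dv(A(x)\nabla\,\cdot\,)$. Let $\rho$ be a
mollifier with universal bounds on its derivatives, supported in $B_1$ and
depending only on $\langle A(x)^{-1}y,y\rangle$. We write
$\rho_r=r^{-N}\rho(\cdot/r)$. By Newton's theorem on radial potentials:
$$\rho_2-\rho=L_0\zeta,\qquad\delta_0-\rho=L_0\Gamma,$$
where $\zeta\in\mathcal C_c^\infty(B_2)$ and $\Gamma\in L^1$ is supported in
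$B_1$, both with universal bounds.

Let $x'\in B_1(x)$, and let $\partial^k$ be a derivative of order $k\in\{3,4\}$.
For $r\geq1$ we have:
$$\partial^k(w*\rho_{2r}-w*\rho_r)(x')=r^{2-k}\int w\,L_0\varphi,\qquad
\varphi=r^{-N}(\partial^k\zeta)\Big(\frac{x'-\cdot}r\Big).$$
The function $\varphi$ is supported in $B_{3r}(x)$, and
$|D^i\varphi|\leq Cr^{-N-i}$ for $i\leq2$. With $W=P_rw$, so that $r^2LW=W-w$,
integration by parts gives:
$$r^2\int w\,L_0\varphi=r^2\int(w-W)L_0\varphi+\int(W-w)\varphi
+r^2\int\big\langle(A-A(x))\nabla W,\nabla\varphi\big\rangle.$$
The first two terms are bounded by $C\mathcal E_r(x)$. The last one is bounded by
$C\fint_{B_{3r}(x)}\big(|g-g(x)|^2+r^2|\nabla W|^2\big)$. By Caccioppoli's
inequality and since $|W-w|\leq2$:
$$r^2\fint_{B_{3r}(x)}|\nabla W|^2\leq
C\fint_{B_{4r}(x)}\big(|W-w(x)|^2+|W-w|^2\big)\leq C\mathcal E_r(x).$$
As $\partial^k(w*\rho_r)\to0$ when $r\to\infty$, we may sum over dyadic $r$:
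$$|\partial^k(w*\rho)(x')|\leq C\sum_{r=1,2,4,\ldots}r^{-3}\mathcal E_r(x).$$

On the other hand, $w-w*\rho=\Gamma*L_0w$ and
$L_0w=Lw-\dv((A-A(x))\nabla w)$. Altogether:
$$(D^kw)^\sharp(x)\leq C\sum_{r=1,2,4,\ldots}r^{-3}\mathcal E_r(x)
+C\sup_{B_2(x)}\Big(|D^kLw|+\sum_{j=1}^6\big(|D^jw|^2+|D^jg|^2\big)\Big).$$
Now $|r^{-3}\mathcal E_r|_1\leq r^{-1}|\mathcal E_r|_r\leq C/r$ by Step 2, and the
last term is controlled by Step 1 and \eqref{aver}. Hence $[D^kw]\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barrier}]
{\bf 1.} In $\{d>2\}$, let $\nu=g/|g|$, $\Pi=I-\nu\otimes\nu$ and $X=D^2H$. The
equation $\Delta_pH=0$ reads
$(p-1)\langle X\nu,\nu\rangle=-\mathrm{tr}(\Pi X)$. As $X$ is symmetric, this
implies $|X|\leq C|\Pi X|$. Since $Lg=0$ and $D^2\Theta(g)=2\theta I-\Pi/|g|$, we
get for a small universal $\theta$:
\begin{equation}\label{kato}
L\Theta(g)=\mathrm{tr}\big(D^2\Theta(g)XAX\big)\leq C\theta|X|^2-c|\Pi X|^2\leq0
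\qquad\mbox{in }\{d>2\}.
\end{equation}
In all of $\R^N$, $L\Theta(g)$ is the sum of $\langle\nabla\Theta(g),Lg\rangle$
and of a quadratic expression in $\nabla g$. So $\|\Theta(g)\|_*\leq C$ by Lemma
\ref{key}.

\smallskip

{\bf 2.} For bounded $f\geq0$, put $\mathcal Sf=G(f^\sharp*\rho)$, where $\rho$
is now a fixed mollifier supported in $B_1$. Then $f^\sharp*\rho\geq f$, and the
derivatives of $f^\sharp*\rho$ up to order $5$ are bounded by
$C\sup_{B_2(\cdot)}f$. By \eqref{aver} and the Schauder estimates,
$\|\mathcal Sf\|_{\mathcal C^5}\leq C[f]$. Since
$L\mathcal Sf=\lambda\mathcal Sf-f^\sharp*\rho$, it follows from \eqref{aver}
and \eqref{layer} that:
\begin{equation}\label{solve}
\|\mathcal Sf\|_*\leq C[f],\qquad-L\mathcal Sf\geq f\quad\mbox{in }\{d>4\}.
\end{equation}

\smallskip

{\bf 3.} We look for $\phi=H+w$ with $|\nabla w|\leq\frac14$. Let
$Q(w)=|\nabla w|^2+|D^2w|^2$ and $q=|\nabla g|^2+|D^3g|$, so that $[q]\leq C$ by
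Lemma \ref{key}. In $\{d>2\}$ we have $|\Delta_p\phi-Lw|\leq CQ(w)$. By Lemma
\ref{taylor}, there is a universal $C_1$ such that $M_\epsilon\phi\leq\phi$ in
$\{d>4\}$, provided that:
\begin{equation}\label{need}
-Lw\geq C_1\big(Q(w)+s^2|D^4w|+s^2q\big)^\sharp\qquad\mbox{in }\{d>4\}.
\end{equation}
Define $w_0=s\Theta(g)$ and $w_{n+1}=\mathcal Sf_n$, where:
\begin{equation*}
\begin{split}
f_0&=C_1\big(2Q(w_0)+s^2|D^4w_0|+s^2q\big)^\sharp,\\
f_n&=C_1\big(2^{n+1}Q(w_n)+s^2|D^4w_n|\big)^\sharp\qquad\mbox{for }n\geq1.
\end{split}
\end{equation*}
By Lemma \ref{key}, \eqref{aver} and \eqref{solve}, the numbers $t_n=\|w_n\|_*$
satisfy:
$$t_0\leq Cs,\qquad t_1\leq C_2s^2,\qquad
t_{n+1}\leq C_2(2^nt_n+s^2)t_n\quad\mbox{for }n\geq1.$$
For small $s$, induction gives $t_n\leq4^{1-n}C_2s^2$ for all $n\geq1$. Hence
$w=\sum_{n\geq0}w_n$ converges in $\mathcal C^6(\R^N)$, with
$|\nabla w|\leq\frac14$ and $|w-w_0|\leq Cs^2$. By \eqref{kato} and
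\eqref{solve}, $-Lw\geq\sum_nf_n$ in $\{d>4\}$. The Cauchy--Schwarz inequality
gives $Q(w)\leq\sum_n2^{n+1}Q(w_n)$, and \eqref{need} follows.
\end{proof}

\section{Comparison with $p$-superharmonic functions}\label{sec4}

The goal of this section is the following estimate, valid for all $\alpha\geq0$.

\begin{theorem}\label{comp}
There is a universal integer $K$ with the following property. Let
$u,v:\R^N\to\R$ be bounded, with $u$ continuous and $v$ Borel. Assume that the
set $S=\{v>u\}$ is bounded, that $v\leq M_\epsilon v$ on $S$, and that $u$ is
$p$-superharmonic in $S+B_{K\epsilon}$. Then $v\leq u+K\omega_u(\epsilon)$.
\end{theorem}

For a continuous function $h$, we write $\uh(x)=\min_{\bar B_1(x)}h$. We first
show that a discrete subsolution can nearly touch $\uh$ from below only where $h$
is nearly affine. This disposes of the critical points of $h$.

\begin{lemma}\label{rigid}
There is a universal $\eta\in(0,\frac1{20})$ with the following property. Let
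$\epsilon\leq\eta$ and let $h,v$ be bounded and continuous on $\R^N$. Assume that
in $B_{1/\eta}(x)$ the function $h$ is $p$-harmonic, $v\leq M_\epsilon v$ and
$v\leq\uh$. If:
$$\uh(x)-v(x)<\eta\,\big(h(x)-\uh(x)\big),$$
then $|\nabla h(y)-\nabla h(y')|<\frac14|\nabla h(y')|$ for all
$y,y'\in B_{10}(x)$.
\end{lemma}

\begin{proof}
{\bf 1.} Suppose that $h_j,v_j$ are counterexamples for a sequence
$\eta_j\to0$. We normalize so that $x=0$, $\uh_j(0)=0$ and $h_j(0)=1$. Then
$v_j(0)\to0$.

We show by induction on $R=1,\frac32,2,\ldots$ that the $h_j$ are uniformly
bounded below in $B_R$. For $R=1$ we have $h_j\geq0$. Assume the bound in $B_R$.
By Harnack's inequality, the functions $v_j\leq h_j$ are uniformly bounded above
on compact subsets of $B_R$. Suppose that, along a subsequence,
$h_j(y_j)=-t_j\to-\infty$ with $y_j\to y\in\bar B_{R+1/2}$. Let $\bar v$ be the
upper limit of $v_j/t_j$, as in Lemma \ref{limit}. Then $\bar v\leq0=\bar v(0)$
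in $B_R$, while $\bar v\leq-1$ on the nonempty set $B_1(y)\cap B_R$. This
contradicts Lemma \ref{limit} (ii).

\smallskip

{\bf 2.} By Step 1, Harnack's inequality and the interior estimates, a
subsequence of $h_j$ converges in $\mathcal C^1_{loc}(\R^N)$ to a $p$-harmonic
function $h$ with $h(0)=1$ and $\uh(0)=0$. Take $z\in\bar B_1$ with $h(z)=0$. By
the strong minimum principle and Hopf's lemma, $|z|=1$ and $\nabla h(z)\neq0$.
The upper limit $\bar v$ of $v_j$ satisfies:
$$\bar v\leq\uh\leq h(\cdot+z)\quad\mbox{in }\R^N,\qquad
\mbox{with equalities at }0.$$
Let $D$ be the component of $\{\nabla h(\cdot+z)\neq0\}$ containing $0$. By Lemma
\ref{limit} (ii), $\uh=h(\cdot+z)$ in $D$. So for every $y\in D$ the point $y+z$
minimizes $h$ on $\bar B_1(y)$, and $\nabla h(y+z)$ is parallel to $z$. Thus in
$D+z$ the function $h$ depends locally on one variable. Being $p$-harmonic, it
has a constant nonzero gradient there. By continuity of $\nabla h$ we get
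$\partial D=\emptyset$, so $h$ is affine and nonconstant. But then $h_j$
satisfies the conclusion for large $j$, a contradiction.
\end{proof}

\begin{lemma}\label{harm}
There is a universal $K_0$ with the following property. Let $h,v$ be bounded and
continuous on $\R^N$. If $h$ is $p$-harmonic and $v\leq M_\epsilon v$ in a
bounded open set $D$, then:
$$\sup_{\R^N}(v-h)\leq\sup_Y(v-h)+C\omega_h(\epsilon),\qquad
Y=\big\{\dist(\cdot,\R^N\setminus D)\leq K_0\epsilon\big\}.$$
\end{lemma}

\begin{proof}
{\bf 1.} Let $s\leq\min\{s_0,\eta\}$ be a small universal constant, to be fixed
in Step 3. We rescale so that $\epsilon=s^2$, and define $K_0$ by
$K_0\epsilon=1/\eta$. Let $\Lambda=C\omega_h(1)$ be the interior bound for
$|\nabla h|$ at points whose distance from $\R^N\setminus D$ is at least $1$.
Since $0\leq h-\uh\leq\omega_h(1)\leq(1+s^{-2})\omega_h(\epsilon)$, it is enough
to prove that $\sup_{\R^N}(v-\uh)\leq\sup_Y(v-\uh)+\Lambda$. If this fails, then
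after adding a constant to $v$:
\begin{equation}\label{gap}
\max_{\R^N}(v-\uh)=0,\qquad\sup_Y(v-\uh)<-\Lambda.
\end{equation}

Let $x_0\notin Y$ be a point of the compact set $\{v=\uh\}$ with the largest
norm. We claim that $h(x_0)>\uh(x_0)$. Otherwise $v\leq\uh\leq h(x_0)=v(x_0)$ in
$B_1(x_0)$. Then $v(x_0)\leq M_\epsilon v(x_0)$ and \eqref{mono} force
$v=\uh=v(x_0)$ in $B_\epsilon(x_0)$, against the choice of $x_0$.

So Lemma \ref{rigid} applies at $x_0$. In particular, the minimum defining
$\uh(x_0)$ is attained at a point $x_0-e$ with $|e|=1$, where $\nabla h$ is a
positive multiple of $e$. Dividing $h,v,\Lambda$ by a constant, we may assume
that $\nabla h(x_0-e)=e$. Then $\Lambda\geq1$.

\smallskip

{\bf 2.} We use Theorem \ref{barrier} with:
$$H=h(\cdot-e),\qquad\R^N\setminus Z=\big\{x\in D+e;~|\nabla H(x)-e|<\tfrac12\big\}.$$
Let $O=\{d>4\}$, where $d=\dist(\cdot,Z)$. Then $O\subset D$, and $x_0\in O$ by
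Lemma \ref{rigid}. Since $v(x_0)=H(x_0)$ and $\Theta(e)=0$, the barrier $\phi$
satisfies $(v-\phi)(x_0)\geq-Cs^2$. By Lemma \ref{exist} (ii), there is a point
$x_1$ with $3\leq d(x_1)\leq4$ and:
$$v(x_1)\geq H(x_1)+s\Theta(\xi)-Cs^2,\qquad\mbox{where }\xi=\nabla H(x_1).$$
Let $\nu=\xi/|\xi|$. The point $x_1-(1-s)e-s\nu$ lies in $\bar B_1(x_1)$, so:
$$\uh(x_1)\leq H\big(x_1+s(e-\nu)\big)\leq
H(x_1)+s\big(\langle e,\xi\rangle-|\xi|\big)+Cs^2.$$
Subtracting, we arrive at:
\begin{equation}\label{gain}
0\leq\uh(x_1)-v(x_1)\leq Cs^2-s\theta|\xi-e|^2.
\end{equation}

\smallskip

{\bf 3.} Fix $s$ so small that \eqref{gain} implies $|\xi-e|\leq\frac1{10}$ and
$\uh(x_1)-v(x_1)<\frac\eta2$. Then $x_1\notin Y$, by \eqref{gap} and
$\Lambda\geq1$. Moreover:
$$h(x_1)-\uh(x_1)\geq H(x_1+e)-H(x_1)\geq\tfrac12.$$
Hence Lemma \ref{rigid} applies at $x_1$ as well. It gives
$|\nabla H-e|\leq\frac14|\xi|+|\xi-e|<\frac12$ in $B_9(x_1)\subset D+e$. This
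contradicts $d(x_1)\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
{\bf 1.} By scaling, it suffices to show that $\sup(v-u)<K$ when $\epsilon=1$ and
$\omega_u(1)\leq1$. Suppose not. Adding a nonnegative constant to $u$, we may
assume that $\sup(v-u)=K$. Note that $|u(x)-u(y)|\leq1+|x-y|$. Consider the
$2$-Lipschitz function and the open set:
$$\tilde v(x)=\sup_y\big(v(y)-2|x-y|\big),\qquad S'=\{\tilde v>u+1\}.$$
If $x\in S'$, then every nearly optimal $y$ satisfies $v(y)-u(y)>|x-y|$. Hence
$y\in S$ and $|x-y|<K$. Moreover:
$$M_1\tilde v(x)\geq M_1v(y)-2|x-y|\geq v(y)-2|x-y|.$$
Thus $S'\subset S+B_K$, and $\tilde v\leq M_1\tilde v$ in $S'$.

\smallskip

{\bf 2.} For $R\geq1$ to be chosen, let $D=\{\dist(\cdot,\R^N\setminus S')>R\}$.
Outside $D$ we have $\tilde v\leq u+5R$. The set $D$ has an exterior ball of
radius $R$ at each boundary point. So there is a continuous function $h$,
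$p$-harmonic in $D$ and equal to $u$ outside $D$. With
$m=\sup(\tilde v-h)$, the comparison principle and $u<\tilde v$ in $D$ give:
$$m\geq K,\qquad u-m\leq h\leq u.$$

Let $x\in D$ be at distance at most $1$ from $\partial D$, and let $B_R(y)$ be an
exterior ball at a nearest boundary point. Let $\varphi$ be the radial
$p$-harmonic function equal to $0$ on $\partial B_R(y)$ and to $1$ on
$\partial B_{2R}(y)$. As $|u-u(y)|\leq3R$ in $\bar B_{2R}(y)$, comparison in
$D\cap B_{2R}(y)$ yields $h\geq u(y)-3R-m\varphi$ there. Consequently
$u(x)-h(x)\leq6R+Cm/R$.

For $|z|\leq1$, this bounds $|h(\cdot+z)-h|$ by $C(R+m/R)$ outside
$D\cap(D-z)$, and hence everywhere, by comparison. So
$\omega_h(1)\leq C(R+m/R)$, and Lemma \ref{harm} gives:
$$m\leq5R+2K_0+(K_0+1+C)\,\omega_h(1)\leq C_3\Big(R+\frac mR\Big),$$
with a universal $C_3\geq1$. Taking $R=2C_3$ we get $K\leq m\leq4C_3^2$. This is
a contradiction once we fix $K>4C_3^2$.
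\end{proof}

\section{The error estimates: proofs of Theorem \ref{unif} (i) and Theorem \ref{two}}\label{sec5}

\begin{lemma}\label{side}
Let $\alpha>0$. If $U$ is a supersolution and $V$ is a subsolution of
\eqref{obst}, then:
$$V-C\omega_V(\epsilon)\leq u_\epsilon\leq U+C\omega_U(\epsilon)
\qquad\forall\epsilon>0.$$
\end{lemma}

\begin{proof}
{\bf 1.} By symmetry we only treat $U$. This step does not use $\alpha>0$. Put:
$$\omega=\omega_U(\epsilon),\qquad m=\sup(u_\epsilon-U),\qquad
W=m+U-u_\epsilon\geq0,\qquad Z=\{U\geq\Phi_2\},$$
and assume that $m>0$. If $W(x)<m$, then $u_\epsilon(x)>U(x)\geq\psi_1(x)$. So
$x\in\Omega$ and
$u_\epsilon(x)\leq M_\epsilon u_\epsilon(x)\leq U(x)+\omega+m-M_\epsilon W(x)$.
Therefore, for every $x$:
\begin{equation}\label{prop}
W(x)\geq\min\Big\{m,\ \frac\alpha2\sup_{B_\epsilon(x)}W
+\beta\fint_{B_\epsilon(x)}W-\omega\Big\}.
\end{equation}
We also have, for every $b\leq m$:
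\begin{equation}\label{red}
W\geq b\ \mbox{ in }Z+B_{K\epsilon}\quad\Longrightarrow\quad b\leq K\omega.
\end{equation}
Indeed, the set $S=\{W<b\}=\{u_\epsilon>U+m-b\}$ lies in $\Omega$, there holds
$u_\epsilon\leq M_\epsilon u_\epsilon$ on $S$, and $S+B_{K\epsilon}$ does not
meet $Z$. So Theorem \ref{comp} applies to $u_\epsilon$ and $U+m-b$.

\smallskip

{\bf 2.} Since $W\geq m+U-\psi_2$, the definition of $\Phi_2$ shows that the
supremum of $W$ over any neighbourhood of a point of $Z$ is at least $m$. By
\eqref{prop} and induction:
$$W\geq(\alpha/2)^jm-j\omega\qquad\mbox{in }Z+B_{j\epsilon},\quad j=1,2,\ldots$$
Taking $j=K$ and using \eqref{red}, we conclude that
$m\leq2K(2/\alpha)^K\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif} (i)]
If a continuous solution exists, Lemma \ref{side} gives \eqref{rate}. Conversely,
let $u_\epsilon\to u$ uniformly, with $u$ continuous. Then $u$ has compact
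support and $\psi_1\leq u\leq\psi_2$, hence $\Phi_1\leq u\leq\Phi_2$. On a
compact subset of $\{u>\Phi_1\}$ we have $u_\epsilon>\psi_1$, and so
$u_\epsilon\leq M_\epsilon u_\epsilon$, for small $\epsilon$. By Lemma
\ref{limit} (i), $u$ is a viscosity subsolution of $\Delta_pu=0$ in
$\{u>\Phi_1\}$. It is thus $p$-subharmonic there \cite{JLM}. The other condition
is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
{\bf 1.} Here $\Phi_i=\psi_i$, and all points are regular by \eqref{cork}. So a
continuous solution $u$ exists by Theorem \ref{unif} (ii), applied with any
weights that give the same $p$ and have $\alpha>0$. Its proof, in section
\ref{sec6}, does not use Theorem \ref{two}. We abbreviate
$\omega=\omega_u(\epsilon)$, $\sigma=\sigma(\epsilon)$ and
$E=\|u_\epsilon-u\|_\infty$. Constants may now depend on $c_0$.

For the upper bound we use Step 1 of the proof of Lemma \ref{side}, with $U=u$.
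If $y\in Z$, then either $y\notin\Omega$ or $u(y)=\Psi_2(y)$. In both cases
$W\geq m-\omega-\sigma$ on a ball of radius $c_0\epsilon$ contained in
$B_\epsilon(y)$. By \eqref{prop}, if $W\geq b$ on $B_{c_0\epsilon}(y')$ with
$b\leq m$, then $W\geq\beta c_0^Nb-\omega$ on each ball $B_{c_0\epsilon}(y'')$
with $|y''-y'|\leq\epsilon/2$. After $2K+2$ such steps we get
$W\geq cm-C(\omega+\sigma)$ in $Z+B_{K\epsilon}$. Hence $m\leq C(\omega+\sigma)$
by \eqref{red}. By symmetry, $E\leq C(\omega+\sigma)$.

\smallskip

{\bf 2.} Next, we use translations as in \cite{CLM} to show that:
\begin{equation}\label{trans}
\omega\leq b:=\max\Big\{\sigma,\ \sup\big\{|u(x)-u(y)|;~|x-y|\leq\epsilon,\
y\notin\Omega\big\}\Big\}.
\end{equation}
Let $|z|\leq\epsilon$. At each point $x$ of the open set $\{u(\cdot+z)>u+b\}$ we
have $x,x+z\in\Omega$, $u(x+z)>\Psi_1(x+z)$ and $u(x)<\Psi_2(x)$. So in this set
$u(\cdot+z)$ is $p$-subharmonic and $u$ is $p$-superharmonic. By comparison the
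set is empty, which proves \eqref{trans}.

\smallskip

{\bf 3.} It remains to show that $\omega\leq C(E+\sigma)$, so assume that
$\omega>2(E+\sigma)$. By \eqref{trans}, $\omega$ is attained at a pair
$x\in\Omega$, $y\notin\Omega$. We move $y$ along the segment $[y,x]$ to
$\partial\Omega$. Changing signs and subtracting a constant from all functions,
we may assume that:
$$y\in\partial\Omega,\qquad z=x-y\in\bar B_\epsilon,\qquad u(y)=0,\qquad
u(x)\geq\omega-\sigma.$$
Then $u_\epsilon(x)>\sigma\geq\Psi_1(x)$, which gives
$u(x)\leq M_\epsilon u(x)+2E$. Also $\Psi_2(y)\geq\omega-2\sigma>E$, so
$u_\epsilon<\Psi_2$ and $u\geq M_\epsilon u-2E$ at the points of $\Omega$ near
$y$. By continuity of $M_\epsilon u$, the last inequality holds at $y$. Thus
$M_\epsilon u(x)-M_\epsilon u(y)\geq\omega-4(E+\sigma)$, and \eqref{mono} yields:
\begin{equation}\label{def}
\beta\fint_{B_\epsilon(y)}\big(\omega-u(\cdot+z)+u\big)\leq4(E+\sigma).
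\end{equation}
The integrand is nonnegative.

Take $B_{c_0\epsilon}(y_0)\subset B_\epsilon(y)\setminus\Omega$. On this ball
$|u|\leq\sigma$, so $u\leq\sigma+\omega$ on
$B_{(1+c_0)\epsilon}(y_0)\subset B_{2\epsilon}(y)$. In $B_{2\epsilon}(y)$ we have
$F,\Psi_1\leq2\sigma$, so $u$ is $p$-subharmonic where it exceeds $2\sigma$. Let
$\varphi$ be the radial $p$-harmonic profile with $\varphi(c_0)=0$ and
$\varphi(1+c_0)=1$, extended by $0$ to $[0,c_0]$. By comparison:
$$u\leq2\sigma+\omega\,\varphi\big(|\cdot-y_0|/\epsilon\big)\qquad
\mbox{in }B_{(1+c_0)\epsilon}(y_0).$$
Hence on $B_{c_0\epsilon/2}(y_0)$ the integrand in \eqref{def} is at least
$\big(1-\varphi(1+\frac{c_0}2)\big)\omega-3\sigma$. This gives
$\omega\leq C(E+\sigma)$.
\end{proof}

\begin{remark}
In Theorem \ref{two}, suppose that the obstacles are Lipschitz,
$F\in\mathcal C^2$, and $\Omega$ has an exterior ball $B_R(y_0)$ of a fixed
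radius at each boundary point. Then $\|u_\epsilon-u\|_\infty=O(\epsilon)$.
Indeed, for $k$ and then $t$ large, $F+t(R^{-k}-|\cdot-y_0|^{-k})$ is
$p$-superharmonic and dominates $\Psi_1$ in $\Omega$, so it dominates $u$. With
the symmetric bound, $|u-F|$ is at most a multiple of
$\dist(\cdot,\partial\Omega)$, and $u$ is Lipschitz by \eqref{trans}.
\end{remark}

\section{Irregular obstacles: proofs of Theorem \ref{main} and Theorem \ref{unif} (ii)}\label{sec6}

We need the following facts of nonlinear potential theory \cite{HKM,MZ}. For
$p>N$, nonempty sets have positive capacity and are not thin at their points, so
that (a) and (b) are elementary.
\begin{itemize}
\item[(a)] (Kellogg property \cite{HW}.) The points of a set $A$ at which $A$ is
thin form a set of zero capacity.
\item[(b)] (Fine continuity \cite{KM}.) A bounded weak supersolution of
$\Delta_pw=0$ agrees q.e.\ with its $p$-superharmonic representative
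$w(x)=\operatorname{ess\,liminf}_{y\to x}w(y)$. This representative is finely
continuous: for every $x$ and $\delta>0$, the set $\{|w-w(x)|>\delta\}$ is thin
at $x$.
\item[(c)] Let $O$ be an open subset of a ball $B$. The capacitary potential
$\zeta\in W_0^{1,p}(2B)$ of $O$ is $p$-superharmonic in $2B$, vanishes
continuously on $\partial(2B)$, and satisfies $0\leq\zeta\leq1$, $\zeta=1$ on $O$
and $\int|\nabla\zeta|^p=\mathrm{cap}_p(O,2B)$.
\item[(d)] A sequence converging in $W^{1,p}(\R^N)$ has a quasi-uniformly
convergent subsequence. A function in $W^{1,p}(\R^N)$ that vanishes q.e.\ outside
an open set $D$ belongs to $W^{1,p}_0(D)$.
\end{itemize}
We also use Hahn's insertion theorem: if an upper semicontinuous function lies
below a lower semicontinuous one, then some continuous function lies between
them.

The first lemma is in essence known \cite{DMV,KZ}. We include a short proof of
the form that we need.

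\begin{lemma}\label{cont}
Let $\varphi_1\leq\varphi_2$ be bounded and compactly supported, with $\varphi_1$
upper and $\varphi_2$ lower semicontinuous. Assume that all points are regular
for this pair, and that $\mathcal K(\varphi_1,\varphi_2)\neq\emptyset$. Then the
minimizer $u$ of $\int|\nabla v|^p$ in $\mathcal K(\varphi_1,\varphi_2)$ has a
continuous representative. It satisfies $\varphi_1\leq u\leq\varphi_2$
everywhere, and it is $p$-subharmonic in $\{u>\varphi_1\}$ and $p$-superharmonic
in $\{u<\varphi_2\}$.
\end{lemma}

\begin{proof}
Suppose that $\varphi_1<k$ in a ball $B$. For $0\leq\xi\in\mathcal C_c^\infty(B)$
and $\delta>0$, the function $u-t\xi\min\{(u-k)_+,\delta\}$ is admissible for
small $t>0$. We differentiate the energy at $t=0$, divide by $\delta$ and let
$\delta\to0$. This shows that $\max\{u,k\}$ is a weak subsolution in $B$.
Symmetrically, $\min\{u,k\}$ is a weak supersolution in $B$ if $\varphi_2>k$
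there.

Fix $x$, and let $\ell_-\leq\ell_+$ be the essential lower and upper limits of
$u$ at $x$. If $\ell_+>\varphi_1(x)$, we apply (b) to $-\max\{u,k\}$, with
$\varphi_1(x)<k<\ell_+$. It follows that $\{u<\ell_+-\delta\}$ is thin at $x$ for
every $\delta>0$. By regularity, $u\leq\varphi_2(x)+\delta$ q.e.\ on a set that
is not thin at $x$. Hence $\ell_+\leq\varphi_2(x)$. This inequality is trivial if
$\ell_+\leq\varphi_1(x)$. Symmetrically $\ell_-\geq\varphi_1(x)$, and if
$\ell_-<\varphi_2(x)$, then $\{u>\ell_-+\delta\}$ is thin at $x$.

If we had $\ell_-<\ell_+$, both thinness statements would hold. For small
$\delta$, two sets thin at $x$ would then cover $\R^N$, which is impossible. So
$u$ has at every $x$ an essential limit, belonging to
$[\varphi_1(x),\varphi_2(x)]$. This limit is the continuous representative, and
the last assertions follow from the first paragraph.
\end{proof}

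The next estimate allows for solutions of unbounded energy in the limit.

\begin{lemma}\label{stab}
Let $U,V,z\in W^{1,p}(\R^N)$ satisfy $|U|,|V|\leq5$ and $z\geq0$. Assume that $U$
is a weak subsolution and $V$ is a weak supersolution of the $p$-Laplace equation
in a bounded open set containing $\{U>V+z\}$. Then $\eta=(U-V-z)_+$ satisfies:
$$\int|\nabla(\eta^3)|^p\leq C\int|\nabla z|^p.$$
\end{lemma}

\begin{proof}
Let $k=\max\{p,2\}$, $T=|\nabla U|+|\nabla V|$ and $W=U-V$. Define:
$$I=\int\eta^{k-2}T^{p-2}|\nabla W|^2,\qquad J=\int\eta^kT^p,\qquad
P=\int|\nabla z|^p.$$
Here and below, integrals involving $T$ are taken over $\{\eta>0,\ T>0\}$. All
are finite. By (d), we may test both inequalities with $\eta^{k-1}$. The standard
bounds:
$$\langle a(\nabla U)-a(\nabla V),\nabla W\rangle\geq cT^{p-2}|\nabla W|^2,\qquad
|a(\nabla U)-a(\nabla V)|\leq CT^{p-2}|\nabla W|$$
then give:
$$I\leq C_4\int\eta^{k-2}T^{p-2}|\nabla W||\nabla z|.$$
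If $p\geq2$, the Cauchy--Schwarz and H\"older inequalities yield
$I\leq C\int(\eta T)^{p-2}|\nabla z|^2\leq CJ^{1-2/p}P^{2/p}$. If $p<2$, the part
of the integral where $|\nabla W|>2C_4|\nabla z|$ is absorbed on the left.
Elsewhere the integrand is at most $|\nabla W|^{p-1}|\nabla z|\leq C|\nabla z|^p$,
so $I\leq CP$. In both cases:
\begin{equation}\label{IJ}
I\leq\delta J+C_\delta P\qquad\forall\delta>0.
\end{equation}

Now we test the inequality for $U$ with $(5+U)\eta^k$, and the one for $V$ with
$(5-V)\eta^k$. Since $\eta\leq10$ and $(k-1)\frac p{p-1}\geq k$, we obtain:
$$J\leq C\int\eta^{k-1}T^{p-1}\big(|\nabla W|+|\nabla z|\big)
\leq CJ^{1/2}I^{1/2}+CJ^{1-1/p}P^{1/p}.$$
Thus $J\leq C(I+P)$, and \eqref{IJ} gives $J\leq CP$. Finally, as $2p\geq k$, we
have $|\nabla(\eta^3)|^p\leq C(\eta^kT^p+|\nabla z|^p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
{\bf 1.} We may assume that $|\Phi_i|\leq1$. Let $B$ be an open ball containing
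the supports of $\Phi_1,\Phi_2$. Let $E\subset B$ consist of the points where
$\Phi_1>\Phi_2$ and of the points that are not regular. Each point of the latter
kind belongs to a set $\{\Phi_1\geq k\}$ or $\{\Phi_2\leq k\}$, with $k$
rational, that is thin at this point. By (a), $E$ has zero capacity.

Choose open sets $O_j$ with $E\subset O_j\subset B$ and
$\mathrm{cap}_p(O_j,2B)\to0$. Let $\zeta_j$ be their capacitary potentials,
extended by $0$. Fix $\xi\in\mathcal C_c^\infty(2B)$ with $0\leq\xi\leq1$ and
$\xi=1$ on $B$. Define $z_j=2\zeta_j+\xi/j$ and the relaxed obstacles:
$$\varphi_1^j=\max\{\Phi_1-2\zeta_j,-1\}-\frac\xi j,\qquad
\varphi_2^j=\min\{\Phi_2+2\zeta_j,1\}+\frac\xi j.$$
The functions $\zeta_j$ and $z_j$ are lower semicontinuous and finely continuous,
and $z_j\to0$ in $W^{1,p}(\R^N)$. Further, $\varphi_1^j$ is upper and
$\varphi_2^j$ is lower semicontinuous, and:
\begin{equation}\label{relax}
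\Phi_1-z_j\leq\varphi_1^j\leq\Phi_1,\qquad\Phi_2\leq\varphi_2^j\leq\Phi_2+z_j.
\end{equation}

All points are regular for $(\varphi_1^j,\varphi_2^j)$. Indeed, in $O_j$ both
functions are constant. A point outside $O_j$ is regular for $(\Phi_1,\Phi_2)$.
It remains so after the modification, because $\zeta_j$ is finely continuous and
removing a thin set from a set that is not thin leaves a set that is not thin.

Next, $\max\{\Phi_1-2\zeta_j,-1\}\leq\min\{\Phi_2+2\zeta_j,1\}$ everywhere, so a
continuous function lies between these two. We may take it compactly supported in
$B$, since $0$ lies between them off the supports of $\Phi_1,\Phi_2$. A fine
mollification of it belongs to $\mathcal K(\varphi_1^j,\varphi_2^j)$. Let $w_j$ be
the continuous minimizer given by Lemma \ref{cont} for this pair.

\smallskip

{\bf 2.} By \eqref{relax}, the lower semicontinuous function $w_j+z_j$ dominates
$\Phi_1$. Choose a continuous $f_j$ with:
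$$\Phi_1\leq f_j\leq w_j+z_j.$$
All points are regular for the pair $(f_j,\varphi_2^j+z_j)$, and $w_j+z_j$ is
admissible for it. Let $U_j$ be the corresponding continuous minimizer. As
$f_j\geq\Phi_1$ and $\varphi_2^j+z_j\geq\Phi_2$, the function $U_j$ is a
supersolution of \eqref{obst}. Moreover:
\begin{equation}\label{incl}
\{U_j>w_j+z_j\}\subset\{U_j>f_j\}\cap\{w_j<\varphi_2^j\}.
\end{equation}
In the open set on the right, $U_j$ is $p$-subharmonic and $w_j$ is
$p$-superharmonic. By Lemma \ref{stab}, the cubes of the functions
$\eta_j=(U_j-w_j-z_j)_+$ tend to $0$ in $W^{1,p}_0(2B)$.

Symmetrically, there are subsolutions $V_j$ of \eqref{obst} for which the cubes
of $\eta_j'=(w_j-V_j-z_j)_+$ tend to $0$ in $W_0^{1,p}(2B)$. Put
$r_j=z_j+\eta_j+\eta_j'$. By (d), along a subsequence:
\begin{equation}\label{trap}
U_j\leq w_j+r_j,\qquad V_j\geq w_j-r_j,\qquad r_j\to0\ \mbox{ quasi-uniformly}.
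\end{equation}

\smallskip

{\bf 3.} Lemma \ref{side} and \eqref{trap} give, for all $j$ and $\epsilon$:
\begin{equation}\label{final}
|u_\epsilon-w_j|\leq r_j+C\big(\omega_{U_j}(\epsilon)+\omega_{V_j}(\epsilon)\big).
\end{equation}
Hence, on any set where $r_j\to0$ uniformly, $\{u_\epsilon\}$ is uniformly Cauchy
as $\epsilon\to0$, and the continuous functions $w_j$ converge uniformly to the
same limit $u$. So $u_\epsilon\to u$ quasi-uniformly, and $u$ is quasicontinuous.

At every point where $r_j\to0$, Lemma \ref{side} shows that $u$ lies below all
supersolutions and above all subsolutions. By \eqref{trap}, $U_j\to u$ and
$V_j\to u$ at such a point. This proves the second assertion.

Finally, let $\bar u$ be the minimizer in $\mathcal K(\Phi_1,\Phi_2)$, if this set
is nonempty. By \eqref{relax}, $\bar u\in\mathcal K(\varphi_1^j,\varphi_2^j)$, so
$\int|\nabla w_j|^p\leq\int|\nabla\bar u|^p$. Thus $w_j\to u$ weakly in
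$W_0^{1,p}(2B)$ and $\int|\nabla u|^p\leq\int|\nabla\bar u|^p$. By \eqref{relax}
again, $\Phi_1\leq u\leq\Phi_2$ q.e. Strict convexity of the energy gives
$u=\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif} (ii)]
In the preceding proof we now have $E=\emptyset$, so we may take $\zeta_j=0$.
Then $z_j\leq1/j$. By \eqref{incl} and the comparison principle,
$U_j\leq w_j+1/j$, and symmetrically $V_j\geq w_j-1/j$. So \eqref{final} holds
with $r_j=1/j$, and $\{u_\epsilon\}$ converge uniformly to a continuous function.
By Theorem \ref{unif} (i), a continuous solution exists. For $p>N$ all points are
regular, while the condition $\Phi_1\leq\Phi_2$ is necessary by Definition
\ref{sol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We may assume that $|\Sigma|=0$. Otherwise we replace $\Sigma$ by a hyperplane
section of positive $(N-1)$-dimensional measure, which has positive capacity
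because $p>1$. Let $d=\dist(\cdot,\Sigma)$. Choose
$\epsilon_1<\frac12\dist(\Sigma,\partial\Omega)$, and then inductively
$\epsilon_{n+1}<\epsilon_n/4$ so that:
$$\big|\{d<2\epsilon_{n+1}\}\big|\leq\frac{|B_{\epsilon_n}|}{n+2}.$$
Let $f:(0,\infty)\to[-1,1]$ be continuous, equal to $(-1)^n$ on
$[2\epsilon_{n+1},\epsilon_n]$ and to $0$ on $[2\epsilon_1,\infty)$. Take $F=0$
and:
$$\Psi_1=\Psi_2=f(d)\quad\mbox{outside }\Sigma,\qquad
\Psi_1=-1,\quad\Psi_2=1\quad\mbox{on }\Sigma.$$
Then $\Phi_1=\Phi_2$ outside $\Sigma$. Let $x\in\Sigma$. On $B_{\epsilon_n}(x)$,
the function $u_{\epsilon_n}$ has supremum $1$, infimum $-1$, median $(-1)^n$ and
mean $(-1)^n+o(1)$. By \eqref{minmax}:
$$u_{\epsilon_n}(x)=(-1)^n(\beta+\gamma)+o(1).$$
Hence $\{u_\epsilon\}$ diverge at every point of $\Sigma$.
\end{proof}

\end{document}
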